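\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Err}{Err}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\dFDR}{\mathrm{FDR}_{\mathrm{dir}}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\up}{\bar{\sigma}}
\newcommand{\bz}{\bar z}
\newcommand{\ind}{\mathbf{1}}

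\title{\textbf{A Weighted Knockoff Procedure for FDR Control in Structural Change Detection with Unknown Noise Level}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} The generalized knockoff (GKnockoff) filter of Liu, Sun and Ke controls the false discovery rate (FDR) for $m$ linearly independent contrasts in a Gaussian linear model. Like other fixed-design knockoff filters, it needs either a known noise level or $\nu\ge m$ residual degrees of freedom. We propose a weighted filter that controls the directional FDR in finite samples for arbitrary estimable contrasts, any knockoff statistic, an unknown noise level and every $\nu\ge1$. It also covers $\nu=0$ when the contrasts are numerous and not too strongly correlated. The cost of the weights vanishes as $\nu$ grows. Some correction is necessary: plugging in an estimated variance fails when $\nu\ll\log^2m$, and on a well-conditioned design every exactly exchangeable construction is powerless against moderate signals when $\nu=o(m)$. We then develop a batched filter, which gives exact FDR control to a black-box selection rule. With a single residual degree of freedom and any dependence among the contrasts, it attains full power just above the sharp sparse detection boundary.
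\end{quote}

\section{Introduction}

Many regression problems concern differences between coefficients. One asks where a coefficient profile jumps, which data sources disagree, or which regions of a network differ. Such questions are usually asked in large numbers, and the answers are useful only if few of them are false. Consider the model
\begin{equation}\label{eq:model}
y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
\end{equation}
where $X\in\R^{n\times p}$ is fixed and $(\beta,\sigma)$ is unknown. A matrix $D=[d_1,\ldots,d_m]^\top$ defines the contrasts $\theta_j=d_j^\top\beta$ and the active set $\calS=\{j:\theta_j\ne0\}$. For a selected set $\hS$ with declared signs $\hat s_j\in\{\pm1\}$, let
\[
\FDR=\E\left[\frac{|\hS\setminus\calS|}{|\hS|\vee1}\right]
\ \le\
\dFDR=\E\left[\frac{|\{j\in\hS:\hat s_j\theta_j\le0\}|}{|\hS|\vee1}\right].
\]

The procedure of \citet{BH95} need not control the FDR for correlated two-sided Gaussian tests \citep{Dob26,Lei26}, although the inflation is bounded independently of $m$ \citep{Wei26}. The corrections of \citet{BY01} and \citet{FL22} restore control when $n>p$. The knockoff filter of \citet{BC15} is attractive for a different reason. It allows almost any importance statistic, such as one built on the generalized Lasso \citep{TT11}, and can therefore exploit sparsity. \citet{LSK21} adapted it to structural changes. Their main theorem (Theorem 2.3) gives $\FDR\le q$ when $X$ has full column rank, $D$ has full row rank and the sample is large enough to carry $m$ knockoff features, which amounts to $n\ge p+m$ (Remark \ref{rem:gk}).

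Later work has relaxed these hypotheses in part. Split Knockoffs \citep{CSY24a,CSY24b} allow any $D$ and control the directional FDR, but need a subsample of size $p+m$. For $D=I_p$, \citet{FTMK26} obtain exact control when $n>p+2$, by building knockoffs for at most $n-p-2$ screened variables. Calibrated knockoffs \citep{LFL22} improve a filter that is already valid. To test all the hypotheses with fewer observations, the usual device is to append simulated responses with variance $\sigma^2$ \citep{BC15,LSK21,ST22}. The guarantee is then exact only if $\sigma$ is known. To our knowledge, no knockoff filter has been shown to be exactly valid for all $m$ contrasts, on a general fixed design with unknown $\sigma$, when $\nu=n-\operatorname{rank}(X)$ is much smaller than $m$.

Two obstacles stand in the way. First, the pairwise exchangeability on which knockoffs rest cannot be kept. We prove that when $\nu=o(m)$ every exchangeable construction can be powerless (Theorem \ref{thm:barrier}). We therefore give up exchangeability. The simulated responses are drawn at an upper confidence bound for $\sigma$, and each discovery receives a weight. The key fact is that an overestimate of $\sigma$ can harm a test in only one direction, and that the harm is bounded by the simulated noise, however strong the signals are. This yields exact directional FDR control (Theorem \ref{thm:fdr}) at a vanishing cost (Theorem \ref{thm:cost}). Second, when the contrasts are strongly dependent, fixed-design knockoffs lose their power even if $\sigma$ is known \citep{LF21}. We avoid this loss by screening on a perturbed response and then using knockoffs in batches of bounded size. The resulting power bound does not involve the dependence among the contrasts (Theorem \ref{thm:power}).

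Several tools are borrowed. The description of knockoffs by added noise follows \citet{LF21}, and the leave-one-out argument is that of \citet{BCS20}. We use the e-value form of the filter \citep{RB24} with the selection rule of \citet{WR22}, and the sign estimate of \citet{BC19}. Spending part of the level on a confidence set for a nuisance parameter is due to \citet{BB94}; \citet{LR24} bracket $\sigma$ in a similar way to build selective confidence intervals. Screening on a perturbed response is a form of data fission \citep{LDWR25}, used with knockoffs by \citet{FTMK26}. Batches of knockoffs appear in \citet{EK19}, and the random rounding in Section \ref{sec:scale} comes from \citet{ILPS22}.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm, $x_+=x\vee0$, and $\bar\Phi$ for the standard normal upper tail. The $a$-quantile of $\chi^2_\nu$ is $\chi^2_{\nu,a}$. We put $k=|\calS|$ and $\mathrm{Power}=\E|\hS\cap\calS|/k$. For $W\in\R^m$ and $t>0$, let $N^+(t)=|\{j:W_j\ge t\}|$ and $N^-(t)=|\{j:W_j\le-t\}|$, and let $W^{(j)}$ be $W$ with the sign of its $j$th entry reversed. The target level $q\in(0,1)$ is fixed.

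\subsection{Organization of the paper}
Section \ref{sec:frame} introduces the weighted filter, states its guarantees and explains why a correction is needed. Section \ref{sec:batch} treats the batched filter and its power. Section \ref{sec:conc} contains concluding remarks. The proofs are collected in the Supplementary Material.

\section{A weighted knockoff framework}\label{sec:frame}

\subsection{Problem setup}
Let $r=\operatorname{rank}(X)$ and $\nu=n-r$. We assume only that every $d_j$ is a nonzero vector in the row space of $X$, so that $\theta_j$ is estimable. Let the columns of $O\in\R^{n\times r}$ be an orthonormal basis of the column space of $X$. Then
\[
z=O^\top y\sim N(\mu,\sigma^2I_r),\qquad \RSS=\|y\|^2-\|z\|^2\sim\sigma^2\chi^2_\nu
\]
are independent, where $\mu=O^\top X\beta$. There are known unit vectors $c_j\in\R^r$ such that $\theta_j$ is a known positive multiple of $c_j^\top\mu$. Put
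\[
t_j=c_j^\top z\sim N(\tau_j\sigma,\sigma^2),\qquad \tau_j=c_j^\top\mu/\sigma .
\]
Thus $\tau_j$ is the least squares signal-to-noise ratio of $\theta_j$. Let $C=[c_1,\ldots,c_m]^\top$, and let $\Lambda$ be the largest eigenvalue of the correlation matrix $\Gamma=CC^\top$. Two standard problems show what this generality adds.

\medskip
\noindent{\bf Scenario 1: Changes in a sequence of means.} Here $X=I_p$ and $D$ takes first differences. Then $\Lambda<2$, but $\nu=0$.

\medskip
\noindent{\bf Scenario 2: All comparisons among data sources.} Here $\beta$ holds the means of $p$ groups of equal size, and $D$ lists all $m=p(p-1)/2$ differences. The rows of $D$ are linearly dependent, and $\Lambda=p/2$.

\begin{remark}\label{rem:est}
Estimability cannot be dropped. Let $\mathcal N$ index the non-estimable contrasts, and choose $v$ with $Xv=0$ and $d_j^\top v\neq0$ for all $j\in\mathcal N$. For large $c$, the parameters $\beta\pm cv$ give $y$ the same law and give opposite signs to every contrast in $\mathcal N$. Hence any procedure with $\dFDR\le q$ for all parameters has $\E[|\hS\cap\mathcal N|/(|\hS|\vee1)]\le2q$.
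\end{remark}

\subsection{Confidence bounds for the noise level}\label{sec:scale}
Our procedures take as input bounds $0\le\lo\le\up$, with $\up>0$, computed from $y$ and possibly from independent random numbers.

\begin{condition}\label{cond}
There is $\alpha\in[0,q)$ with the following property. For each $(\beta,\sigma)$ there is a random pair $(\lo^*,\up^*)$, independent of $z$, such that with probability at least $1-\alpha$ we have $(\lo,\up)=(\lo^*,\up^*)$ and $\lo^*\le\sigma\le\up^*$.
\end{condition}

The starred pair is used only in proofs and may depend on the parameters. We offer two rules, for a chosen $\alpha\in(0,q)$.

\medskip
\noindent{\bf Rule A} ($\nu\ge1$). Set $\lo^2=\RSS/\chi^2_{\nu,1-\alpha/2}$ and $\up^2=\RSS/\chi^2_{\nu,\alpha/2}$.

\medskip
\noindent{\bf Rule B} ($\nu\ge0$ and $8\sqrt{\Lambda/m}\le\alpha$). Let $L^2$ be the average of the $\lceil m/2\rceil$ smallest values of $t_j^2$. Draw $U$ uniformly from $[0,1]$. Let $\up$ be the smallest point of the grid $\{e^{i+U}:i\in\mathbb Z\}$ that is at least $L/0.3$, and set $\lo=0$.

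\begin{lemma}\label{lem:scale}
Both rules satisfy Condition \ref{cond}. Under Rule A, $\up^*=\up$, and for fixed $\alpha$ we have $\sup_\nu\Pr(\up>K\sigma)\to0$ as $K\to\infty$. Under Rule B, $\Pr(\up\ne\up^*)\le8\sqrt{\Lambda/m}$, and $\up^*\le10\sigma$ whenever $k\le m/2$.
\end{lemma}

Rule B is valid without any sparsity. It does need $m/\Lambda$ to be large, and some restriction is unavoidable when $\nu=0$. Indeed, if $n=r=1$ and $\mu$ is drawn from a centered normal law, then $z$ has a null distribution. The average power is then at most $q$, however strong the signal.

\subsection{Weighted GKnockoff filter and FDR control}
Choose $\rho_1,\ldots,\rho_m>0$ such that $A=\diag\{\sqrt{\rho_j}\}\,C$ satisfies $AA^\top\preceq I_m$. For example, any common value $\rho_j\le1/\Lambda$ will do. The matrix $[A,\ (I_m-AA^\top)^{1/2}]$ has orthonormal rows, which we denote by $v_j=(\sqrt{\rho_j}\,c_j,\ b_j)$. Draw an independent $g\sim N(0,I_m)$ and define
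\[
\bz=(z,\ \up g),\qquad Z_j=v_j^\top\bz,\qquad R_j=I-2v_jv_j^\top .
\]
The reflection $R_j$ plays the role of swapping the $j$th feature with its knockoff. A \emph{knockoff statistic} is a measurable map $W:\R^{r+m}\to\R^m$, which may also depend on $(\lo,\up)$, such that
\begin{equation}\label{eq:anti}
W(R_j\bz)=W^{(j)}(\bz),\qquad j=1,\ldots,m.
\end{equation}
For a working level $q_0\in(0,1)$, the usual knockoff+ threshold and selection are
\begin{equation}\label{eq:T}
T=\min\big\{t\in\{|W_1|,\ldots,|W_m|\}\setminus\{0\}:\ 1+N^-(t)\le q_0N^+(t)\big\},\qquad \hS_0=\{j:W_j\ge T\},
\end{equation}
with $\min\emptyset=\infty$.

We now correct $\hS_0$. Let $h_j$ be the change in $\|z\|^2$ caused by $R_j$, and define the weight $w_j$ by
\begin{equation}\label{eq:w}
h_j=\|z-2Z_j\sqrt{\rho_j}\,c_j\|^2-\|z\|^2,\qquad
w_j=\exp\Big\{-\frac{(h_j)_+}{2}\Big(\frac1{\lo^2}-\frac1{\up^2}\Big)\Big\}.
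\end{equation}
When $\lo=0$, this means $w_j=\ind\{h_j\le0\}$. A strong signal typically has $h_j\le0$ and keeps its full weight. Put
\[
e_j=\frac{w_j\ind\{W_j\ge T\}}{1+N^-(T)} .
\]
The \emph{weighted GKnockoff filter} selects the largest set $\hS$ such that
\begin{equation}\label{eq:ebh}
(q-\alpha)\,|\hS|\,e_j\ge1\quad\text{for all }j\in\hS,
\end{equation}
and declares the signs $\hat s_j=\sign(Z_j)$. A union of sets satisfying \eqref{eq:ebh} also satisfies it, so $\hS$ is well defined. It is found by sorting the $e_j$.

\begin{theorem}[\textit{FDR control of weighted GKnockoff}]\label{thm:fdr}
Under Condition \ref{cond}, for every $X$, every $D$ with estimable rows, every knockoff statistic, every $q_0\in(0,1)$ and every $(\beta,\sigma)$,
\[
\FDR\le\dFDR\le q .
\]
In particular, with Rule A this holds for all $m$ and all $n>\operatorname{rank}(X)$.
\end{theorem}

\begin{remark}\label{rem:gk}
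Theorem \ref{thm:fdr} contains Theorems 2.3 and 2.5 of \citet{LSK21}. If $\sigma$ is known, take $\lo=\up=\sigma$, $\alpha=0$ and $q_0=q$; then $\hS=\hS_0$. If $\nu\ge m$, then $m$ orthonormal coordinates of the residual can replace $\sigma g$, so $\sigma$ need not be known. Section \ref{app:gk} shows that \eqref{eq:anti} includes their statistics. It also explains why their construction, stated for $n\ge2m$, requires $n\ge p+m$.
\end{remark}

\begin{remark}
If Rule A is used with $\lo$ replaced by $0$, the mean of $y$ may be arbitrary, because a noncentral $\chi^2$ variable is stochastically larger than a central one. The contrasts then refer to the projection of the mean on the columns of $X$. When $p>n$, one may therefore choose a working model on one part of the sample and apply Theorem \ref{thm:fdr} on the other. The guarantee for the working contrasts needs no sure screening event.
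\end{remark}

Next we measure what the weights cost. Under Rule A, the quantity $\varepsilon=\up^2/\lo^2-1$ is not random.

\begin{theorem}[\textit{Cost of the weights}]\label{thm:cost}
Use Rule A and $q_0=(1-\delta)^2(q-\alpha)$, where $\delta\in(0,1)$. For every design, knockoff statistic and parameter value, $\hS\subset\hS_0$ and
\[
\Pr(\hS\ne\hS_0)\le m\,e^{-\delta/\varepsilon},\qquad
\E|\hS_0\setminus\hS|\le\delta^{-1}m\,e^{-\delta/\varepsilon}.
\]
Moreover, $\varepsilon\le9\sqrt{\log(2/\alpha)/\nu}$ whenever $\nu\ge16\log(2/\alpha)$.
\end{theorem}

Let $\alpha$ and $\delta$ tend to zero slowly, so that $q_0\to q$. If $\nu\to\infty$ at any rate, the weights remove $o(m)$ discoveries on average. If $\nu/\log^2m\to\infty$, they remove none with probability tending to one. The set $\hS_0$ is computed as it would be with known $\sigma$, except that $\sigma g$ is replaced by $\up g$, and $1\le\up/\sigma\le1+\varepsilon/2$ with probability at least $1-\alpha$.

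\subsection{Why a correction is needed}
The \emph{plug-in filter} reports $\hS_0$ with $q_0=q$, after replacing $\up$ by $\hat\sigma=\sqrt{\RSS/\nu}$. The next result shows that its validity changes at $\nu\asymp\log^2m$.

\begin{proposition}[\textit{Plug-in threshold}]\label{prop:plug}
Let $m\to\infty$.
\begin{itemize}
\item[(a)] If $\nu/\log^2m\to\infty$, the plug-in filter has $\FDR\le q+o(1)$, uniformly over designs, statistics and parameters.
\item[(b)] If $1\le\nu=o(\log^2m)$, $X^\top X=D=I_m$ and $\beta=0$, the plug-in filter with the Lasso signed-max statistic has $\FDR\ge1/2-o(1)$. If $\hat\sigma$ is replaced by the upper bound of Rule A with fixed $\alpha$, another knockoff statistic gives $\FDR\ge1-\alpha/2-o(1)$.
\end{itemize}
\end{proposition}

One might still hope for a better construction that is exactly exchangeable for every $\nu$, as in Theorem 2.2 of \citet{LSK21}. Take $D=I_m$ and $u=X^\top y$. Call $\tilde u\in\R^m$ an \emph{exchangeable copy} if it is computed from $y$ and independent random numbers and has the following property: for all $(\beta,\sigma)$ and all $j$ with $\beta_j=0$, swapping $u_j$ and $\tilde u_j$ preserves the law of $(u,\tilde u)$. The usual copy is $\tilde X^\top y$, but we also allow nonlinear and response-dependent copies. Let $W$ be any function of $(u,\tilde u,\|y\|)$ that becomes $W^{(j)}$ under the $j$th swap.

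\begin{theorem}[\textit{Limit of pairwise exchangeability}]\label{thm:barrier}
Let $m$ be a power of two and $0\le\nu<m-1$. Let $X\in\R^{(m+\nu)\times m}$ satisfy $(X^\top X)^{-1}=I_m+H/(2\sqrt m)$, where $H$ is a symmetric Hadamard matrix. Suppose that
\[
\max_j|\beta_j|\le\frac{\sigma}{10}\sqrt{\log\frac m{\nu+1}} .
\]
Then, for every exchangeable copy and every such $W$, the knockoff+ selection $\hS_0$ at level $q$ satisfies
\[
\E|\hS_0|\le C_q\,m\Big(\frac{\nu+1}{m}\Big)^{1/10},
\]
where $C_q$ depends only on $q$.
\end{theorem}

This design is well conditioned, since the eigenvalues of $X^\top X$ lie in $[2/3,2]$. Suppose that $\nu=o(m)$, that half of the coefficients attain the displayed bound, and that the rest are zero. Then every exchangeable filter has power tending to zero, although the signal-to-noise ratios diverge. Corollary \ref{cor}(c) below gives power tending to one in the same problem, even for $\nu=0$.

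\section{Structural change detection under arbitrary dependence}\label{sec:batch}

The constraint $AA^\top\preceq I_m$ forces a common $\rho_j$ to be at most $1/\Lambda$. When $\Lambda$ is large, as in Scenario 2, the sign of $Z_j$ then carries little information. In this section we remove the dependence on $\Lambda$.

\subsection{Batched GKnockoff filter}
Let $\mathcal A:\R^r\to\{-1,0,1\}^m$ be any measurable rule that estimates the signs of the contrasts, for instance the sign pattern of a generalized Lasso fit. Fix $\eta\in(0,1]$ and set
\[
\ell=\Big\lceil\frac4{q-\alpha}\Big\rceil,\qquad \rho=\frac{\eta^2}{\ell(1+\eta^2)} .
\]
Draw independent $g'\sim N(0,I_r)$ and $g\sim N(0,I_m)$, and let $\bz=(z,\up g',\up g)$. The procedure has two stages.

\begin{itemize}
\item[(1)] \textsc{Screening stage:} Compute $\psi=\mathcal A(z+\eta\up g')$. Cut the support of $\psi$, in increasing order of index, into $J=\lceil|\operatorname{supp}\psi|/\ell\rceil$ batches of size at most $\ell$. If $J=0$, select nothing.
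\item[(2)] \textsc{Knockoff stage:} For a batch $\mathcal B$, the submatrix $\Gamma_{\mathcal B}$ of $\Gamma$ satisfies $\Gamma_{\mathcal B}\preceq\ell I$. For $j\in\mathcal B$, let $b_j\in\R^m$ be the corresponding column of $(I-\Gamma_{\mathcal B}/\ell)^{1/2}$, padded with zeros outside $\mathcal B$. Put
\[
v_j=\big(\sqrt\rho\,c_j,\ -\sqrt\rho\,c_j/\eta,\ b_j\big),\qquad Z_j=v_j^\top\bz .
\]
Define $h_j$ and $w_j$ by \eqref{eq:w} with $\rho_j=\rho$, and let
\[
e_j=\frac{w_j\ind\{\psi_jZ_j>0\}}{J\,\big(1+|\{l\in\mathcal B:\psi_lZ_l<0\}|\big)} .
\]
Set $e_j=0$ if $\psi_j=0$. Select $\hS$ by \eqref{eq:ebh} and declare the signs $\hat s_j=\psi_j$.
\end{itemize}

\begin{theorem}[\textit{FDR control of batched GKnockoff}]\label{thm:bfdr}
Under Condition \ref{cond}, the batched filter satisfies $\dFDR\le q$ for every $X$, every $D$ with estimable rows, every $\mathcal A$ and $\eta$, and every $(\beta,\sigma)$.
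\end{theorem}

\subsection{Power of the batched filter}
We measure the accuracy of $\mathcal A$ when the noise is inflated by a factor of at most $c$:
\[
\Err(c)=\sup_{1\le c'\le c}\ \frac1k\,\E\big|\{j:\mathcal A_j(\mu+c'\sigma\zeta)\ne\sign(\theta_j)\}\big|,\qquad\zeta\sim N(0,I_r).
\]

\begin{theorem}[\textit{Power of batched GKnockoff}]\label{thm:power}
Under Condition \ref{cond}, if $k\ge\ell$, then for every $K\ge1$,
\[
1-\mathrm{Power}\le\Pr(\up\ne\up^*\text{ or }\up^*>K\sigma)
+4\ell\Big\{\Err\big(\sqrt{1+\eta^2K^2}\big)+\frac1k\sum_{j\in\calS}\exp\Big(-\frac{\eta^2\tau_j^2}{4\ell K^2}\Big)\Big\}.
\]
\end{theorem}

Let $\tau_{\min}=\min_{j\in\calS}|\tau_j|$. By the \emph{top-$k$ rule} we mean the rule that keeps the signs of the $k$ entries $c_j^\top z$ of largest magnitude.

\begin{corollary}\label{cor}
Fix $\alpha\in(0,q)$. Consider a sequence of problems with $k\ge\ell$, $\eta\to0$ and $\eta\tau_{\min}\to\infty$. Suppose either that $\nu\ge1$ and Rule A is used, or that $\Lambda=o(m)$, $k\le m/2$ and Rule B is used. Then $\mathrm{Power}\to1$ in each of the following cases.
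\begin{itemize}
\item[(a)] $\Err(c)\to0$ for some fixed $c>1$.
\item[(b)] $\mathcal A$ is the top-$k$ rule, $m/k\to\infty$, and $\tau_{\min}\ge(1+\delta)\sqrt{2\log(m/k)}$ for some fixed $\delta>0$.
\item[(c)] $\mathcal A$ is the top-$k$ rule and $m/k$ is bounded.
\end{itemize}
\end{corollary}

Part (a) says that a rule which recovers almost all signs at a slightly higher noise level can be given exact FDR control with no asymptotic loss of power. The constant in (b) is optimal. Even for an orthogonal design with known $\sigma$ and $k$, where $k\to\infty$ and $m/k\to\infty$, the minimax value of $\FDR+(1-\mathrm{Power})$ tends to one over signals of size $(1-\delta)\sqrt{2\log(m/k)}$ \citep{ACR24}. In comparison, the power theorems of \citet{LSK21} require the signals to exceed the Lasso scale $\sigma\sqrt{\log m/n}$ by a diverging factor. The top-$k$ rule uses $k$, but a wrong value affects only the power.

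\section{Conclusion}\label{sec:conc}
Exact FDR control by fixed-design knockoffs does not require a known noise level, linearly independent contrasts, or one residual degree of freedom per hypothesis. A single residual degree of freedom suffices for every design, and none is needed when $m/\Lambda$ is large. Pairwise exchangeability does not extend usefully to this range, and the weights \eqref{eq:w} take its place. Our results are theoretical and assume Gaussian errors. We have not optimized the constants or studied the choice of $q_0$ and $\eta$ in small samples.

\newpage
\appendix
\renewcommand{\thesection}{S}
\renewcommand{\thesubsection}{S.\arabic{subsection}}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\renewcommand{\theequation}{S.\arabic{equation}}
\section{Supplementary Material}

\subsection{Proof of Lemma \ref{lem:scale}}
Under Rule A the pair $(\lo,\up)$ is independent of $z$ and covers $\sigma$ with probability $1-\alpha$. Markov's inequality gives $\Pr(\up>K\sigma)\le\nu/(K^2\chi^2_{\nu,\alpha/2})$. The ratio $\chi^2_{\nu,\alpha/2}/\nu$ is positive and tends to one, so the bound is uniform in $\nu$.

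For Rule B, write $m'=\lceil m/2\rceil$, so that $L=\min_{|I|=m'}\|t_I\|/\sqrt{m'}$. This is a $\sqrt{2\Lambda/m}$-Lipschitz function of $z$. The Gaussian Poincar\'e inequality gives $\Var(L)\le2\Lambda\sigma^2/m$.

Next we bound $\E L$ from below. For $x>0$ we have $|t_j|\ge x-(x-|t_j|)_+$. Since $L$ is at least the average of $|t_j|$ over the minimizing set,
\[
L\ge x-\frac2m\sum_{j=1}^m(x-|t_j|)_+ .
\]
The density of $t_j$ is at most $1/(\sigma\sqrt{2\pi})$, so $\E(x-|t_j|)_+\le x^2/(\sigma\sqrt{2\pi})$. Taking $x=\sigma\sqrt{2\pi}/4$ yields $\E L\ge\sigma\sqrt{2\pi}/8>0.3\sigma$.

Let $\lo^*=0$, and let $\up^*$ be the smallest grid point that is at least $\E L/0.3$. This pair is independent of $z$, and $\up^*\ge\sigma$. Given $z$, the shifted grid separates $L/0.3$ from $\E L/0.3$ with probability $\min\{1,|\log(L/\E L)|\}$. Since $\min\{1,|\log x|\}\le1.6|x-1|$ for $x>0$,
\[
\Pr(\up\ne\up^*)\le1.6\,\frac{\sqrt{\Var(L)}}{\E L}\le8\sqrt{\Lambda/m}.
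\]
If $k\le m/2$, there are at least $m'$ null indices. Then $\E L^2\le\sigma^2$, and $\up^*\le e\sigma/0.3\le10\sigma$. \qed

\subsection{Proof of Theorem \ref{thm:fdr}}
\subsubsection{Some useful lemmas}

\begin{lemma}\label{lem:refl}
Let $\up>0$ be a constant and $\bz=(z,\omega)$, where $\omega\sim N(0,\up^2I)$ is independent of $z$. Let $f$ be the density of $\bz$. Let $v=(\sqrt\rho\,c_j,b)$ be a fixed unit vector with $0<\rho\le1$. Put $Z=v^\top\bz$ and $R=I-2vv^\top$, and define $h$ and $w$ as in \eqref{eq:w}. Let $G=b^\top\omega/(\up\|b\|)$, or an independent $N(0,1)$ variable if $b=0$.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{eq:ratio}
\frac{f(\bz)}{f(R\bz)}=\exp\Big\{\frac h2\Big(\frac1{\sigma^2}-\frac1{\up^2}\Big)+\frac{2\sqrt\rho\,\tau_jZ}{\sigma}\Big\}.
\end{equation}
\item[(b)] If $\lo$ is a constant and $\lo\le\sigma\le\up$, then for every measurable $F\ge0$,
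\[
\E\big[w\,\ind\{\tau_jZ\le0\}F(\bz)\big]\le\E F(R\bz).
\]
\item[(c)] We have $-t_j^2\le h\le\up^2G^2$ and $h=-4\sqrt{\rho(1-\rho)}\,ZZ'$, where
\[
Z=\sqrt\rho\,t_j+\sqrt{1-\rho}\,\up G,\qquad Z'=\sqrt{1-\rho}\,t_j-\sqrt\rho\,\up G.
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} Write $R\bz=(z',\omega')$. Since $R$ is orthogonal, $\|\omega'\|^2=\|\omega\|^2-h$. Since $z'=z-2Z\sqrt\rho\,c_j$,
\[
\|z'-\mu\|^2-\|z-\mu\|^2=h+4\sqrt\rho\,\sigma\tau_jZ .
\]
These two identities give (a).

Under the assumptions of (b), $0\le\sigma^{-2}-\up^{-2}\le\lo^{-2}-\up^{-2}$. So \eqref{eq:ratio} implies $w\ind\{\tau_jZ\le0\}f(\bz)\le f(R\bz)$. Multiply by $F(\bz)$ and integrate. As $R$ is an involution preserving Lebesgue measure, the right side becomes $\E F(R\bz)$.

For (c), the reflection changes $z$ only along $c_j$, so $\|z\|^2$ decreases by at most $t_j^2$. It changes $\omega$ only along $b$, so $\|\omega\|^2$ decreases by at most $\up^2G^2$. Finally, $h=-4Z(\sqrt\rho\,t_j-\rho Z)$, and substituting the expression for $Z$ gives the formula. \qed

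\medskip
The second lemma is a form of the leave-one-out argument of \citet{BCS20}.

\begin{lemma}\label{lem:loo}
Let $F_j(W)=\ind\{W_j\ge T\}/\{1+N^-(T)\}$, where $T$ and $N^-$ are computed from $W$ as in \eqref{eq:T}. Then $\sum_jF_j(W^{(j)})\le1$ for every $W\in\R^m$.
\end{lemma}

\noindent{\bf Proof:} Let $N^\pm$ refer to $W$, and let $T_j$ be the threshold of $W^{(j)}$. If $F_j(W^{(j)})>0$, then $W_j\le-T_j<0$. For such $j$ and $t\le|W_j|$, the inequality in \eqref{eq:T} for $W^{(j)}$ reads
\[
N^-(t)\le q_0\{N^+(t)+1\},
\]
which does not involve $j$. Let $t^*$ be the smallest nonzero $|W_l|$ satisfying it. Then $t^*\le T_j\le|W_j|$, so $t^*$ is admissible for $W^{(j)}$ and $T_j=t^*$. Hence every nonzero term equals $1/N^-(t^*)$ and has $W_j\le-t^*$. There are at most $N^-(t^*)$ such terms. \qed

\subsubsection{Proof of Theorem \ref{thm:fdr}}
Run the procedure with $(\lo^*,\up^*)$ in place of $(\lo,\up)$, using the same $g$. Outside an event of probability at most $\alpha$, the two runs agree and $\lo^*\le\sigma\le\up^*$. The starred pair is independent of $(z,g)$, so we may condition on it. It therefore suffices to prove $\dFDR\le q-\alpha$ for constants $\lo\le\sigma\le\up$.

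By \eqref{eq:ebh}, $\ind\{j\in\hS\}/(|\hS|\vee1)\le(q-\alpha)e_j$. Consequently
\begin{equation}\label{eq:red}
\dFDR\le(q-\alpha)\sum_{j=1}^m\E\big[e_j\ind\{\tau_jZ_j\le0\}\big].
\end{equation}
We have $e_j=w_jF_j(W(\bz))$. By Lemma \ref{lem:refl}(b) and \eqref{eq:anti}, the $j$th expectation is at most $\E F_j(W^{(j)})$. By Lemma \ref{lem:loo}, these bounds sum to at most one. \qed

\subsection{Discussion of Remark \ref{rem:gk}}\label{app:gk}
Suppose that $X$ has full column rank and $D$ has full row rank. \citet{LSK21} use the design $X^*=MX\mathsf Z$. Here $D\mathsf Z=I_m$, and $M$ is the orthogonal projection that annihilates $\{Xv:Dv=0\}$. Put $\Sigma^*=X^{*\top}X^*$ and $C_0=D(X^\top X)^{-1}X^\top O$. The rows of $C_0$ are positive multiples of the $c_j$. We have $C_0O^\top X^*=I_m$, and the columns of $O^\top X^*$ lie in the row space of $C_0$. Hence $\Sigma^*=(C_0C_0^\top)^{-1}$.

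Given $s_j>0$ with $\diag\{s\}\preceq2\Sigma^*$, the matrix $A=\diag\{\sqrt{s_j/2}\}\,C_0$ therefore satisfies $AA^\top\preceq I_m$. Let $x_j=(O^\top X_j^*,0)\in\R^{r+m}$ and $\tilde x_j=R_jx_j$. Since $v_l^\top x_j=\sqrt{s_j/2}\,\ind\{l=j\}$,
\[
\tilde x_j^\top\tilde x_l=\Sigma^*_{jl},\qquad\tilde x_j^\top x_l=\Sigma^*_{jl}-s_j\ind\{j=l\}.
\]
These are the GKnockoff equations. Moreover, $R_j$ swaps $x_j$ with $\tilde x_j$ and fixes all the other $x_l$ and $\tilde x_l$. So every antisymmetric function of the scores $x_j^\top\bz$ and $\tilde x_j^\top\bz$ satisfies \eqref{eq:anti}.

Their knockoff matrix uses $m$ orthonormal columns $\tilde U$ orthogonal to $X^*$. The proof of exchangeability treats $M\tilde U$ as orthonormal too (their Lemma S.1). This holds only if $M\tilde U=\tilde U$. Then $\tilde U$ is orthogonal to all of $X$, which requires $n\ge p+m$. We read their results with this choice of $\tilde U$.

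\subsection{Proof of Theorem \ref{thm:cost}}
By Lemma \ref{lem:refl}(c),
\[
w_j\ge\exp(-\varepsilon G_j^2/2)\ge1-\varepsilon G_j^2/2,\qquad G_j\sim N(0,1).
\]
Let $\mathcal D=\{j:w_j<1-\delta\}$. Since $\Pr(G_j^2>x)\le e^{-x/2}$, we get $\E|\mathcal D|\le me^{-\delta/\varepsilon}$.

Suppose that $\hS_0\ne\emptyset$ and $|\mathcal D|\le\delta|\hS_0|$. Then
\[
1+N^-(T)\le q_0|\hS_0|\le(q-\alpha)(1-\delta)|\hS_0\setminus\mathcal D|.
\]
Thus $\hS_0\setminus\mathcal D$ satisfies \eqref{eq:ebh} and is contained in $\hS$. If instead $|\mathcal D|>\delta|\hS_0|$, then $|\hS_0|<|\mathcal D|/\delta$. In all cases $|\hS_0\setminus\hS|\le|\mathcal D|/\delta$, and $\hS=\hS_0$ when $\mathcal D$ is empty. Both bounds follow.

For the last claim, put $a=\sqrt{\log(2/\alpha)/\nu}\le1/4$. Lemma 1 of \citet{LM00} gives $\chi^2_{\nu,\alpha/2}\ge\nu(1-2a)$ and $\chi^2_{\nu,1-\alpha/2}\le\nu(1+2a+2a^2)$. Hence $\varepsilon\le(4a+2a^2)/(1-2a)\le9a$. \qed

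\subsection{Proof of Proposition \ref{prop:plug}}
(a) Condition on $\hat\sigma$, and put $\kappa=\max(\hat\sigma^2/\sigma^2,\sigma^2/\hat\sigma^2)-1$. With probability at least $1-2/m$, all null $j$ satisfy $t_j^2\le4\sigma^2\log m$ and $G_j^2\le4\log m$. On this event, Lemma \ref{lem:refl}(a) and (c) give $f(\bz)\le m^{2\kappa}f(R_j\bz)$ for every null $j$. The false discovery proportion is at most $q\sum_{j\notin\calS}F_j(W)$. A change of variables and Lemma \ref{lem:loo} now bound the conditional FDR by $\min\{1,qm^{2\kappa}+2/m\}$. Finally, $\kappa\log m=O_P(\log m/\sqrt\nu)\to0$.

(b) Take $O=X$ and $\rho_j=1/2$, and write $\omega=\hat\sigma g$. Then $R_j$ maps $(z_j,\omega_j)$ to $(-\omega_j,-z_j)$, and the signed-max statistic is proportional to
\[
W_j=(|z_j|\vee|\omega_j|)\sign(|z_j|-|\omega_j|).
\]
If the $\lceil1/q\rceil$th largest $|z_j|$ exceeds every $|\omega_j|$, the selection is nonempty and entirely false. Among $m$ independent absolute standard normals, each of the $\lceil1/q\rceil$ largest equals $a_m\{1+O_P(1/\log m)\}$, for a deterministic sequence $a_m$.

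Let $x=(\sqrt\nu\log m)^{-1/2}$, so that $x\log m\to\infty$ and $x\sqrt\nu\to0$. It follows that
\[
\FDR\ge\Pr\{\log(\hat\sigma/\sigma)<-x\}-o(1).
\]
By Stirling's bound, the density of $\log\chi^2_\nu$ is at most $\sqrt{\nu/(4\pi)}$. Also $\Pr(\chi^2_\nu\le\nu)\ge1/2$. The probability above is therefore at least $1/2-o(1)$. For the second claim, use the statistic $-W$. The same argument gives $\FDR\ge\Pr\{\log(\up/\sigma)>x\}-o(1)=1-\alpha/2-o(1)$. \qed

\subsection{Proof of Theorem \ref{thm:barrier}}
By rescaling we may assume that the true $\sigma$ is one. Put
\[
\lambda=\log\frac m{\nu+1},\qquad\tau=\frac{\sqrt\lambda}{10},\qquad\Omega=(X^\top X)^{-1}.
\]
Let $P_\beta$ denote the law with parameters $(\beta,1)$. Constants $C_q$ may change from line to line.

\medskip
\noindent{\bf Step 1: the signs are conditionally independent.} Fix $j$ and a Borel set $B$. Let $\Delta$ be the indicator that $(u,\tilde u)\in B$, minus the same indicator after the $j$th swap. Exchangeability at $\beta=0$, for all noise levels at most one, gives $\E_0[\Delta e^{-x\|y\|^2}]=0$ for all $x\ge0$. By uniqueness of Laplace transforms, the $P_0$-law of $(u,\tilde u,\|y\|)$ is invariant under every swap.

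Write $u_j=\bar u_j+\gamma_j\xi_j$, where $\bar u_j=(u_j+\tilde u_j)/2$, $\gamma_j=|u_j-\tilde u_j|/2$ and $\xi_j\in\{\pm1\}$. If $\gamma_j=0$, draw $\xi_j$ by a fair coin. Let $\mathcal M=(\bar u,\gamma,\|y\|)$. Under $P_0$, the vector $\xi$ is uniform given $\mathcal M$. Since $dP_\beta/dP_0\propto e^{\beta^\top u}$, under $P_\beta$ the $\xi_j$ are independent given $\mathcal M$, with log-odds $2\beta_j\gamma_j$. By antisymmetry, $W_j$ equals $\xi_j$ times a function of $\mathcal M$.

\medskip
\noindent{\bf Step 2: the residual limits the gaps $\gamma_j$.} Given $\mathcal M$, the variable $\RSS=\|y\|^2-u^\top\Omega u$ is a quadratic polynomial in the independent signs. Expand it in the centered signs. The terms of degree two are orthogonal to each other and to the remaining terms. Since $4\Omega_{jl}^2=1/m$ for $j\ne l$,
\[
2\nu=\Var(\RSS)\ge\E\Var(\RSS\mid\mathcal M)\ge\frac1m\E\sum_{j<l}\phi_j\phi_l,\qquad
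\phi_j=\frac{\gamma_j^2}{\cosh^2(\beta_j\gamma_j)} .
\]
For $a>0$, the number $N_a$ of indices with $\phi_j\ge a$ thus satisfies $a^2\E[N_a(N_a-1)]\le4\nu m$. Hence
\begin{equation}\label{eq:Na}
\E N_a\le1+2\sqrt{\nu m}/a .
\end{equation}

\medskip
\noindent{\bf Step 3: few gaps are informative.} Let $\beta'$ be $\beta$ with its $j$th entry set to zero. Under $P_{\beta'}$, the variables $u_j$ and $\tilde u_j$ have the same normal law, with variance $\|X_j\|^2\le2$. So $P_{\beta'}(\gamma_j>\sqrt\lambda)\le2e^{-\lambda/4}$. The likelihood ratio $dP_\beta/dP_{\beta'}$ has second moment $e^{\beta_j^2\|X_j\|^2}\le e^{\lambda/50}$. By the Cauchy--Schwarz inequality,
\[
P_\beta(\gamma_j>\sqrt\lambda)\le\sqrt2\,e^{-\lambda/10}.
\]
Put $\kappa=\frac14\log(1/q)$ and $N'=|\{j:\tau\gamma_j>\kappa\}|$. If $\kappa/\tau<\gamma_j\le\sqrt\lambda$, then $\phi_j\ge100\kappa^2\lambda^{-1}e^{-\lambda/5}$, because $\cosh x\le e^{|x|}$. We apply \eqref{eq:Na} with this value of $a$ and use $\nu+1=me^{-\lambda}$ to obtain
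\[
1+\E N'\le2+\sqrt2\,me^{-\lambda/10}+C_q\,m\lambda e^{-3\lambda/10}\le C_q\,me^{-\lambda/10}.
\]

\medskip
\noindent{\bf Step 4: the other indices add few discoveries.} Condition on $\mathcal M$. List the indices with $\tau\gamma_j\le\kappa$ and $W_j\ne0$ in decreasing order of $|W_j|$, breaking ties by index. Their statistics are independently positive, each with probability at most $1/(1+\sqrt q)$. Let $Y_i$ be the sum over the first $i$ of them of $q\ind\{W_j>0\}-\ind\{W_j<0\}$. The increments are bounded and have mean at most $-c$, where $c=(\sqrt q-q)/(1+\sqrt q)>0$. By Hoeffding's inequality, $Y^*=\max_{i\ge0}(Y_i+ci/2)$ satisfies
\[
\E[Y^*\mid\mathcal M]\le\sum_i\E[(Y_i+ci/2)_+\mid\mathcal M]\le C_q .
\]
Suppose that $\hS_0\ne\emptyset$, and let $i$ be the number of listed indices with $|W_j|\ge T$. Since $qN^+(T)\ge N^-(T)$, we have $Y_i\ge-N'$. Therefore $i\le2(Y^*+N')/c$. As $|\hS_0|\le i+N'$, we conclude that $\E|\hS_0|\le C_q(1+\E N')\le C_q\,me^{-\lambda/10}$. \qed

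\subsection{Proof of Theorem \ref{thm:bfdr}}
As in the proof of Theorem \ref{thm:fdr}, we may treat $\lo\le\sigma\le\up$ as constants. A selected index has $\psi_j=\sign(Z_j)$, so \eqref{eq:red} holds, and it remains to bound the sum there by one.

Fix a nonzero value $\psi$ of the screening output. It determines the batches and the vectors $v_j$. Let $I_\psi(\bz)$ indicate that $\mathcal A(z+\eta\up g')=\psi$. Within a batch $\mathcal B$, the Gram matrix of the $v_j$ is
\[
\rho(1+\eta^{-2})\Gamma_{\mathcal B}+I-\Gamma_{\mathcal B}/\ell=I .
\]
So for $j\in\mathcal B$ the reflection $R_j=I-2v_jv_j^\top$ reverses $Z_j$ and fixes the other $Z_l$ with $l\in\mathcal B$. It also fixes $z+\eta\up g'$, by the form of the first two blocks of $v_j$, and hence it fixes $I_\psi$. Lemma \ref{lem:refl}(b) gives
\[
\E\big[I_\psi\,e_j\ind\{\tau_jZ_j\le0\}\big]\le
\E\left[\frac{I_\psi\ind\{\psi_jZ_j<0\}}{J\big(|\{l\in\mathcal B:\psi_lZ_l<0\}|\vee1\big)}\right].
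\]
The sum of the right side over one batch is at most $\E I_\psi/J$. Summing over the $J$ batches, and then over $\psi$, gives at most one. \qed

\subsection{Proof of Theorem \ref{thm:power}}
Call an index $j$ \emph{faulty} in either of two cases:
\begin{itemize}
\item[(i)] $\psi_j\ne\sign(\theta_j)$;
\item[(ii)] $\psi_j=\sign(\theta_j)\ne0$, and $\tau_jZ_j\le0$ or $h_j>0$.
\end{itemize}
Let $N$ be the number of faulty indices, and let $\mathcal G$ be the union of the batches that contain none. Then $\mathcal G\subset\calS$, and $e_j=1/J$ for $j\in\mathcal G$. A signal outside $\mathcal G$ is either faulty or shares a batch with a faulty index, so $|\mathcal G|\ge k-\ell N$. Also $J\le(k+N)/\ell+1$.

Suppose that $\ell N\le k/4$. Using $1/(q-\alpha)\le\ell/4$ and $4\le\ell\le k$, we get
\[
\frac J{q-\alpha}\le\frac{k+N+\ell}4\le\frac{3k}4\le|\mathcal G| .
\]
Thus $\mathcal G$ satisfies \eqref{eq:ebh}, and $|\calS\setminus\hS|\le\ell N$. If $\ell N>k/4$, then $|\calS\setminus\hS|\le k<4\ell N$. In both cases
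\begin{equation}\label{eq:miss}
|\calS\setminus\hS|\le4\ell N .
\end{equation}

On the event $\up=\up^*$, the number $N$ equals the one obtained by using $\up^*$. We may therefore condition on $\up^*$, and bound $\E N$ for a constant $\up\le K\sigma$. The screening input has law $N(\mu,(\sigma^2+\eta^2\up^2)I_r)$. So the expected number of faults of type (i) is at most $k\Err(\sqrt{1+\eta^2K^2})$.

For type (ii), fix $j\in\calS$. When $\psi_j=0$, let $b_j$ be any fixed vector with $\|b_j\|^2=1-1/\ell$, so that $v_j$ is always defined. The vector $b_j$ is a function of $(z,g')$ and always has this norm. Hence $b_j^\top g\sim N(0,1-1/\ell)$ is independent of $(z,g')$, and
\[
G_j=\frac{b_j^\top g-\sqrt\rho\,c_j^\top g'/\eta}{\sqrt{1-\rho}}
\]
is standard normal and independent of $t_j$. The identities in Lemma \ref{lem:refl}(c) are algebraic and so still apply. They show that a fault of type (ii) requires $\tau_jZ_j\le0$ or $\tau_jZ_j'\le0$.

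Both $Z_j$ and $Z_j'$ are normal with variance at most $K^2\sigma^2$. Their means have the sign of $\tau_j$ and, since $\rho\le1/2$, magnitude at least $\sqrt\rho\,|\tau_j|\sigma$. As $\rho\ge\eta^2/(2\ell)$, the probability of the fault is at most
\[
2\bar\Phi\big(\sqrt\rho\,|\tau_j|/K\big)\le\exp\{-\eta^2\tau_j^2/(4\ell K^2)\}.
\]
Combining these bounds with \eqref{eq:miss} proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}
(a) For fixed $K$, the term in braces in Theorem \ref{thm:power} tends to zero. By Lemma \ref{lem:scale}, the upper limit of the remaining term tends to zero as $K\to\infty$.

For (b) and (c), apply the top-$k$ rule to data with noise level $c'\sigma$, and fix $x>0$. Let $N_0$ count the nulls with $|t_j|>x$, and let $N_1$ count the signals with $\sign(\theta_j)t_j\le x$. The rule selects exactly as many nulls as it misses signals. This number is at most $N_0$ if every selected $|t_j|$ exceeds $x$, and at most $N_1$ otherwise. At most $N_1$ selected signals have the wrong sign. So the rule makes at most $3(N_0+N_1)$ errors, and
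\[
\frac{\E(N_0+N_1)}k\le\frac{2m}k\,\bar\Phi\Big(\frac x{c'\sigma}\Big)+\bar\Phi\Big(\frac{\tau_{\min}\sigma-x}{c'\sigma}\Big).
\]
In case (b), take $c=1+\delta/2$ and $x=c'\sigma\sqrt{2\log(m/k)}$. In case (c), take $c=2$ and $x=\tau_{\min}\sigma/2$. The right side then tends to zero uniformly in $c'\in[1,c]$, so (a) applies. \qed

\end{document}
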